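\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\bbP}{\mathbb P}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bK}{\mathbf K}
\newcommand{\cK}{\mathcal K}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\Si}{\Sigma}
\newcommand{\wt}{\operatorname{wt}}

\title{Wilf equivalence without rearrangement\\ in generalized factor order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kitaev, Liese, Remmel, and Sagan proved that the compositions lying above a
word $u$ in generalized factor order have a rational generating function
$F(u;t,x)$. Words with the same generating function are called Wilf
equivalent. The Rearrangement Conjecture, which originates in their paper,
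asserts that Wilf equivalent words have the same multiset of letters. We
disprove it with two words of length $31$ over $\{1,2,3\}$.

We then show that, once common letters may be added, length and sum are the
only restrictions. All the words of length $\ell$ over $\{1,\dots,m\}$ can be
padded with the same $O_m(\ell)$ letters and rearranged so that two of them
become Wilf equivalent exactly when they have the same sum. It follows that
the largest number of multisets occurring in one Wilf class of words of length
$n$ over this alphabet has order $n^{m-2}$.

Our examples also disprove conjectures of Langley, Liese, and Remmel and of
Pantone and Vatter, and they answer two further questions of Kitaev, Liese,
Remmel, and Sagan.
\end{abstract}

\section{Introduction and definitions}

Write $\bbP$ for the positive integers and $\bbP^*$ for the set of words over
$\bbP$. All intervals in this paper consist of integers, and $[m]=[1,m]$. A
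word $w=w_1\ldots w_n$ has \emph{length} $|w|=n$, \emph{norm}
$\Si(w)=w_1+\dots+w_n$, and \emph{weight} $\wt(w)=t^{|w|}x^{\Si(w)}$. Two words
are \emph{rearrangements} of each other if they have the same multiset of
letters. We abbreviate $k$ consecutive copies of a letter $b$ to $b^k$.

An integer $s$ with $1\le s\le |w|-|u|+1$ is an \emph{embedding index} of $u$
into $w$ if $u_i\le w_{s+i-1}$ for $1\le i\le |u|$. When such an index exists
we write $u\le w$, and this relation is \emph{generalized factor order}. When
there is none, $w$ \emph{avoids} $u$. For instance, the embedding indices of
$213$ into $142353$ are $2$, $3$, and $4$. Kitaev, Liese, Remmel, and
Sagan~\cite{KLRS} proved that
\[
F(u;t,x)=\sum_{w\ge u}\wt(w)
\]
is always a rational function. They called $u$ and $v$ \emph{Wilf equivalent},
written $u\sim v$, when $F(u;t,x)=F(v;t,x)$.

How much does this rational function know about the letters of $u$? Its term
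of lowest degree is $\wt(u)$, so Wilf equivalent words have the same length
and norm. All the equivalences found in~\cite{KLRS} are between
rearrangements, and the first question in Section~8.4 of that paper asks
whether this is forced. The statement that it is has become known as the
\emph{Rearrangement Conjecture}.

Langley, Liese, and Remmel~\cite{LLR} proved the conjecture when each of the
two words consists of a weakly increasing word followed by a weakly decreasing
one. Pantone and Vatter~\cite{PV} proved that $u$ and $v$ are rearrangements
if, for every $k$, the words having exactly $k$ embedding indices have the
same weight generating function for $u$ as for $v$. They conjectured that this
hypothesis follows from $u\sim v$. Fidler, Glasscock, Miceli, Pantone, and
Xu~\cite{FGMPX} gave a geometric condition which implies the hypothesis and
explains many of the known equivalences.

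We will show that the Rearrangement Conjecture is false.

\begin{thm}\label{small}
Fix $m\ge3$. For $1\le a\le b\le c\le m$, consider the word of length $31$
\[
w(a,b,c)=b^3\ m^{12}\ 1\ m\ 1\ a\ m\ 1\ c\ m\ 1\ m\ m\ 1\ m\ 1\ 1\ m .
\]
If $a<b<c$, then $w(a,b,c)\sim w(a+1,b,c-1)$.
\end{thm}

Taking $m=3$, we find that
\begin{equation}\label{uv}
\begin{aligned}
u&=222\ 333333333333\ 131\underline{1}31\underline{3}313313113,\\
v&=222\ 333333333333\ 131\underline{2}31\underline{2}313313113
\end{aligned}
\end{equation}
are Wilf equivalent. They differ only in the underlined positions, and so are
not rearrangements.

One might still hope for a weaker form of the conjecture, saying that the
multiplicities of the letters in Wilf equivalent words can differ only in
special ways. Our main result shows that every difference compatible with
length and norm occurs, and that all of them can be realized simultaneously.

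\begin{thm}\label{main}
For each $m\ge3$ there is a constant $c_m$ with the following property. Given
$\ell\ge1$ and $n\ge c_m\ell$, there is a word $\nu\in[m]^{n-\ell}$ and, for
every $\la\in[m]^\ell$, a rearrangement $u(\la)$ of the concatenation $\la\nu$
such that
\[
u(\la)\sim u(\mu)\iff \Si(\la)=\Si(\mu)
\]
for all $\la,\mu\in[m]^\ell$.
\end{thm}

Because $n$ need only be linear in $\ell$, we can measure the failure of the
conjecture up to a constant factor. Let $r_m(n)$ be the largest size of a set
of Wilf equivalent words in $[m]^n$, no two of which are rearrangements. The
conjecture says that $r_m(n)=1$.

\begin{cor}\label{count}
For fixed $m\ge2$ we have $r_m(n)=\Theta(n^{m-2})$ as $n\to\infty$.
\end{cor}

In the next section we express Wilf equivalence in terms of the level sets of
a word. Section~\ref{ex} contains our main tool, a lemma which allows part of
one level set to be handed to another. Theorem~\ref{small} follows from it by
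a short check which can be done by hand. In Section~\ref{ra} we construct sets
having many parts which can be moved independently, and in Section~\ref{am} we
use them to prove Theorem~\ref{main} and Corollary~\ref{count}.
Section~\ref{co} settles some related conjectures and questions and lists
others which remain open. The table needed for Theorem~\ref{small} is in
Section~\ref{ta}.

\section{Level sets}\label{ls}

The \emph{level sets} of $u\in[m]^n$ are
\[
U_k=\{i\in[n]\ :\ u_i\ge k\},\qquad 2\le k\le m.
\]
They satisfy $[n]\supseteq U_2\supseteq\dots\supseteq U_m$, and each such chain
comes from a unique word. Two words in $[m]^n$ are rearrangements exactly when
their corresponding level sets have the same sizes.

It will be useful to drop the requirement that the sets be nested. Let
$\bK=(K_1,\dots,K_r)$ be any list of finite subsets of $\bbZ$. For a finite
set $S\subseteq\bbZ$ write $K+S=\{g+s : g\in K,\ s\in S\}$, and for $N\ge1$
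define
\[
d_\bK(S)=\sum_{k=1}^r|K_k+S|
\qquad\text{and}\qquad
P_N(\bK)=\sum_{S\subseteq[N]}(-1)^{|S|}x^{d_\bK(S)}.
\]
When $\bK$ is the list of level sets of $u$, we write $d_u$ and $P_N(u)$. The
next lemma is a form of the cluster method of Goulden and Jackson~\cite{GJ},
which was applied to generalized factor order in~\cite{PV}.

\begin{lem}\label{crit}
Let $u,v$ be words of length $n\ge1$. Then $u\sim v$ if and only if
$P_N(u)=P_N(v)$ for all $N\ge1$.
\end{lem}

\begin{proof}
Words shorter than $n$ avoid both $u$ and $v$. So consider words $w$ of length
$n+N-1$, whose possible embedding indices form the set $[N]$. All elements of
$S\subseteq[N]$ are embedding indices of $u$ into $w$ if and only if
$w_p\ge k$ whenever $p+1\in U_k+S$. Since the sets $U_k+S$ are nested, this
says that
\[
w_p\ge 1+\#\{k\ge2\ :\ p+1\in U_k+S\}
\]
for every $p$. The words satisfying these inequalities have total weight
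$(tx/(1-x))^{n+N-1}x^{d_u(S)}$. By inclusion-exclusion, the words of length
$n+N-1$ which avoid $u$ have total weight
\[
\left(\frac{tx}{1-x}\right)^{n+N-1}P_N(u).
\]
The same holds for $v$, and the lemma follows.
\end{proof}

Note that $P_N(\bK)$ is unchanged if we reorder the list or translate any one
of its sets. For level sets, this invariance under translation is the idea
behind the rigid shifts of~\cite{FGMPX}. These operations preserve the sizes
of the sets, so we need one which does not.

\section{An exchange lemma}\label{ex}

Given $\al,\be\in\bbP$, call a set $K\subseteq\bbZ$ \emph{$(\al,\be)$-linked}
if
\[
g\in K\quad\Longrightarrow\quad g-\al\in K\ \text{ or }\ g+\be\in K.
\]
Translates and unions of $(\al,\be)$-linked sets are $(\al,\be)$-linked, and
so is every interval with at least $\al+\be$ elements.

Let $\cK$ be a family of subsets of $\bbZ$ and suppose $i<q<j$. We say that
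$q$ \emph{separates} $i$ and $j$ (or $j$ and $i$) for $\cK$ if every member of
$\cK$ is $(q-i,j-q)$-linked. In this case
\begin{equation}\label{sep}
K-q\subseteq (K-i)\cup(K-j)\qquad\text{for all }K\in\cK.
\end{equation}
For the level sets of a word, this means that two embeddings at distance $j-i$
force a third one between them. The corresponding terms of $P_N$ then cancel
in pairs, just as in Whitney's broken circuit theorem~\cite{W}. We will alter
the sets in a way that is detected only by terms which cancel. Let $\triangle$
denote symmetric difference.

\begin{lem}[Exchange Lemma]\label{exchange}
Let $G,H,I,K_1,\dots,K_r$ be finite subsets of $\bbZ$, with $I$ disjoint from
$G\cup H$, and let
\[
\cK=\{G,\ H,\ G\cup I,\ H\cup I,\ K_1,\dots,K_r\}.
\]
Suppose that for each $i\in I$ and $j\in G\triangle H$ there is some
$q\notin G\cup H\cup I$ which separates $i$ and $j$ for $\cK$. Then, for all
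$N\ge 1$,
\[
P_N(G\cup I,\,H,\,K_1,\dots,K_r)=P_N(G,\,H\cup I,\,K_1,\dots,K_r).
\]
\end{lem}

\begin{proof}
For $p\in\bbZ$ and $S\subseteq[N]$, let $\phi_p(S)$ be the number of entries
$K$ of the first list such that $p\in K+S$. Define $\psi_p(S)$ in the same way
using the second list. These functions vanish identically for all but finitely
many $p$, and the exponents in the two polynomials are $\sum_p\phi_p(S)$ and
$\sum_p\psi_p(S)$.

We replace $\phi_p$ by $\psi_p$ for one $p$ at a time. Put
\[
h_p=\sum_{p'<p}\psi_{p'}+\sum_{p'>p}\phi_{p'}.
\]
Since $h_p+\psi_p=h_{p+1}+\phi_{p+1}$, the difference of the two polynomials
is the telescoping sum over all $p$ of
\begin{equation}\label{step}
\sum_{S\subseteq[N]}(-1)^{|S|}\,x^{h_p(S)}
\left(x^{\phi_p(S)}-x^{\psi_p(S)}\right).
\end{equation}
Fix $p$, and group the terms of~\eqref{step} according to the set
\[
Y=(p-S)\cap(G\cup H\cup I).
\]
We claim that each group sums to zero.

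We have $p\in K+S$ exactly when $K$ meets $p-S$. If $Y\cap I=\emptyset$, then
adding $I$ to $G$ or to $H$ has no effect on this condition, so
$\phi_p(S)=\psi_p(S)$. If $Y\cap(G\triangle H)=\emptyset$, then
$Y\cap G=Y\cap H$ and again $\phi_p(S)=\psi_p(S)$. In both cases every term of
the group is zero.

For any other group, fix $i\in Y\cap I$ and $j\in Y\cap(G\triangle H)$, and
let $q$ be as in the hypothesis. Every $S$ in the group contains $p-i$ and
$p-j$. The integer $p-q$ is strictly between these two, so it lies in $[N]$.
Since $q\notin G\cup H\cup I$, the map
\[
S\mapsto S\triangle\{p-q\}
\]
preserves $Y$ and is thus an involution on the group. By~\eqref{sep} it leaves
$K+S$ unchanged for every $K\in\cK$. So it preserves $h_p$, $\phi_p$, and
$\psi_p$ while reversing the sign $(-1)^{|S|}$. This proves the claim.
\end{proof}

To obtain an equivalence of words, we need both lists in the lemma to become
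chains after their members are translated. The following sets achieve this.

\begin{proof}[Proof of Theorem~\ref{small}]
Let
\begin{equation}\label{GIJ}
G=[1,12]\cup\{14,17,20,22,23,25,28\},\quad I=\{19\},\quad J=\{13,15,26,31\},
\end{equation}
and put $H=G\cup J$. Then
\[
(G\cup I)+3=[4,15]\cup\{17,20,22,23,25,26,28,31\}=H\setminus[1,3],
\]
and $G+3$ is obtained from this set by deleting $22$. So the level sets of
$w(a,b,c)$ are
\[
U_k=\begin{cases}
H\cup I&\text{if }2\le k\le a,\\
H&\text{if }a<k\le b,\\
(G\cup I)+3&\text{if }b<k\le c,\\
G+3&\text{if }c<k\le m.
\end{cases}
\]
Up to translation and order, passing to $w(a+1,b,c-1)$ replaces one pair
$G\cup I,\ H$ by the pair $G,\ H\cup I$. By Lemma~\ref{crit}, it suffices to
verify the hypothesis of the Exchange Lemma for
$\cK=\{G,H,G\cup I,H\cup I\}$.

Here $i=19$ and $G\triangle H=J$. For $j=13,15,26,31$ take $q=16,18,24,30$,
respectively. None of these values of $q$ is in $H\cup I$. It remains to show
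that the members of $\cK$ are $(\al,\be)$-linked for
\[
(\al,\be)=(3,3),\ (3,1),\ (5,2),\ (11,1).
\]
In each case $\al+\be\le12$, so the interval $[1,12]$ is $(\al,\be)$-linked.
For every other $g\in H\cup I$, Table~1 in Section~\ref{ta} displays one of
the numbers $g-\al$, $g+\be$. This number lies in $G$ when $g\in G\cup I$, and
it lies in $H$ when $g\in J$. Hence all four sets are $(\al,\be)$-linked.
\end{proof}

\section{Racks}\label{ra}

In the previous proof a single point moved between two levels. For
Theorem~\ref{main} we need many movable pieces, and the Exchange Lemma
requires that they be separated from one another.

Consider pairwise disjoint subsets $Q,I_1,\dots,I_r$ of $[0,T)$. Call the sets
$I_1,\dots,I_r$ \emph{tokens}. A \emph{filling} is any set obtained from
$\bbZ$ by deleting $Q$ together with some, possibly none, of the tokens. We
say that these data form a \emph{rack of width $T$} if any two integers lying
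in different tokens are separated by an element of $Q$ for the family of all
fillings.

For example, taking $Q=\emptyset$ and the single token $[0,T)$ gives a rack,
which we call \emph{solid}. The set $Q=\{2\}$ with tokens $\{0\}$ and $\{4\}$
gives a rack of width $5$, since all four fillings are $(2,2)$-linked. This is
the first case of the following construction.

\begin{lem}\label{join}
Let $\mathcal X$ be a rack of width $T$, and let $\mathcal Y$ be either
$\mathcal X$ or the solid rack of width $T$. Then there is a rack of width
$5T$ whose tokens are those of $\mathcal X$ together with the translates by
$4T$ of those of $\mathcal Y$.
\end{lem}

\begin{proof}
With the obvious notation, take
\[
Q=Q_{\mathcal X}\cup[2T,3T)\cup(Q_{\mathcal Y}+4T).
\]
Call the integers missing from a filling its \emph{holes}. A filling is
$(\al,\be)$-linked precisely if, whenever $h$ and $h+\al+\be$ are holes, so is
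$h+\al$. All holes lie in the three blocks $[0,T)$, $[2T,3T)$, and $[4T,5T)$.
Let $i<j$ belong to different tokens.

First suppose that $i$ and $j$ are in the same block. This block is then a
copy of $\mathcal X$, and we use the element $q$ which separates them in that
copy. Since $j-i<T$, two holes $h$ and $h+j-i$ must lie in a common block. If
that block is a copy of $\mathcal X$, then $h+q-i$ is a hole because all
fillings of $\mathcal X$ are $(q-i,j-q)$-linked. Otherwise it is the middle
block or a deleted solid token, and it consists entirely of holes.

Now suppose that $i\in[0,T)$ and $j\in[4T,5T)$, and take $q=i+2T$. If $h$ and
$h+j-i$ are holes, then $j-i>3T$ forces $h\in[0,T)$. So $h+q-i=h+2T$ lies in
the middle block and is a hole.
\end{proof}

\begin{lem}\label{supply}
For each $m\ge3$ there is a constant $b_m$ such that, for every $\ell\ge1$,
some rack of width at most $b_m\ell$ has the following property. For each
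$s\in[0,(m-1)\ell]$ there is a set $\mathcal T_s$ of its tokens such that,
whenever $s=s_2+\dots+s_m$ with all $s_k$ nonnegative integers, $\mathcal T_s$
can be divided into $m-1$ possibly empty classes of total sizes
$s_2,\dots,s_m$.
\end{lem}

\begin{proof}
Let $E$ be the largest integer with $5^E\le2\ell+1$, and let $D$ be the
smallest with $2^D\ge4(m-1)$. Start from the solid rack of width $1$ and apply
Lemma~\ref{join} with $\mathcal Y$ solid $E+1$ times. This produces tokens of
each of the sizes $1,5,\dots,5^E$. Then apply the lemma $D$ times with
$\mathcal Y=\mathcal X$. The resulting rack has at least $4(m-1)$ tokens of
each of these sizes, and its width is $5^{E+1+D}\le 15\cdot5^D\ell$.

Given $s$, let $e\ge0$ be the largest integer with $(m-2)(5^e-1)\le s$. Since
$s\le2(m-2)\ell$, we have $e\le E$. By the maximality of $e$ we can write
\[
s-(m-2)(5^e-1)=a_0+5a_1+\dots+5^ea_e
\]
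where $0\le a_j\le4$ for $j<e$ and $0\le a_e<4(m-2)$. Let $\mathcal T_s$
consist of $4(m-2)+a_j$ tokens of size $5^j$ for each $j<e$, together with
$a_e$ tokens of size $5^e$. The rack has enough tokens for this, and their
total size is $s$.

Place these tokens, largest first, into boxes of capacities $s_2,\dots,s_m$.
At every stage the unused capacity equals the total size of the unplaced
tokens. When a token of size $5^j$ is about to be placed, this total is at
least
\[
5^j+4(m-2)(1+5+\dots+5^{j-1})=(m-1)(5^j-1)+1.
\]
So one of the $m-1$ boxes has room for it. Thus every token gets placed, and
at the end every box is full.
\end{proof}

\section{Arbitrary multisets}\label{am}

We now install a rack in an enlarged version of the sets~\eqref{GIJ}. Fix
$m\ge3$ and a rack of width $T$, and put $R=6mT$. All congruences in this
section are modulo $3$. Given $\theta\in\{0,6T,\dots,6(m-2)T\}$ and a filling
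$X$, define the \emph{frame}
\begin{align*}
G(\theta,X)={}&[-18R,\ \theta-3R)\\
&\cup\{g\equiv1\ :\ \theta-3R\le g<\theta+8R\}\\
&\cup\{g\equiv0\ :\ 0\le g<\theta+13R\ \text{ and }\ g/3-T\in X\}.
\end{align*}
So a point $y\in[0,T)$ of the rack is represented by the integer
$3(T+y)\in[3T,6T)$, which we call its \emph{position}. Since $0\le\theta<R$,
every frame has the following properties.
\begin{enumerate}
\item[(F1)] It contains all of $[-18R,-3R)$, all $g\equiv1$ in $[-18R,8R)$,
and all $g\equiv0$ in $[R,13R)$.
\item[(F2)] It is contained in $[-18R,14R)$. It has no element $g\equiv2$ with
$g\ge-2R$, no element $g\equiv1$ with $g\ge9R$, and no element $g\equiv0$ in
$[-2R,0)$.
\end{enumerate}
Translation by $6T$ carries the third part of a frame beyond all positions of
the rack. Therefore, for $\theta<6(m-2)T$ and any two fillings $X$ and $X'$,
\begin{equation}\label{nest}
G(\theta,X)+6T\subseteq G(\theta+6T,X').
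\end{equation}
This will let us nest frames regardless of which tokens they contain.

\begin{lem}\label{frames}
Let $I$ be the set of positions of a token and let $i\in I$. Suppose that
$j\notin I$ belongs to some frames but not to all. Then there is an integer
$q$, belonging to no frame, which separates $i$ and $j$ for the family of all
frames.
\end{lem}

\begin{proof}
We have $i\equiv0$ and $0<i<R-2$. By the definition of a frame, $j$ falls
under one of four cases. In each we choose $q$ and then check that an
arbitrary frame $G=G(\theta,X)$ is linked as required. In the first three
cases, (F2) shows that $q$ belongs to no frame.

\medskip
\emph{Case 1: $j\in[-3R,-2R)$ and $j\not\equiv1$.} Take $q=j+R$, so that
$\al=R$ and $\be=i-q$. Then $R<\be<3R$, and $\be\equiv0$ or $1$. Suppose that
$g\in G$ but $g-R\notin G$. Since $R\equiv0$, the definition of $G$ leaves two
possibilities: either $g<-17R$, or $g\equiv0$ and $0\le g<2R$. In the first,
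$g+\be\in[-18R,-14R)$. In the second, $g+\be\in(R,5R)$ and $g+\be\equiv0$ or
$1$. Either way $g+\be\in G$ by (F1).

\medskip
\emph{Case 2: $j\in[8R,9R)$ and $j\equiv1$.} Take $q=j-2$, so that $\al=q-i$
and $\be=2$. Then $7R<\al<9R$ and $\al\equiv2$. Let $g\in G$. If $g<-4R$ then
$g+2\in G$. If $-4R\le g<4R$ then $g-\al\in(-13R,-3R)\subseteq G$. If $g\ge4R$
then $g\equiv0$ or $1$ by (F2). For $g\equiv0$ we have $g-\al\equiv1$ and
$g-\al\in(-5R,7R)$, so $g-\al\in G$. For $g\equiv1$ we have $g+2\equiv0$ and
$g+2\in[R,13R)$, so $g+2\in G$.

\medskip
\emph{Case 3: $j\in[13R,14R)$ and $j\equiv0$.} Take $q=j-1$, so that $\al=q-i$
and $\be=1$. Then $12R<\al<14R$ and $\al\equiv2$. Let $g\in G$. If $g<-4R$
then $g+1\in G$. If $-4R\le g<9R$ then $g-\al\in(-18R,-3R)\subseteq G$. If
$g\ge9R$ then $g\equiv0$ by (F2). So $g-\al\equiv1$ and $g-\al\in(-5R,2R)$,
which gives $g-\al\in G$.

\medskip
\emph{Case 4: $j$ is a position of another token.} Let $q$ be the position of
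an element of $Q$ which separates the corresponding two points of the rack. It
belongs to no frame. We must show that $G$ is $(3\al,3\be)$-linked, given that
$X$ is $(\al,\be)$-linked and $\al+\be<T$.

Put $M=(\theta+13R)/3-T\ge2T$ and $X'=X\cap[-T,M)$. If $y\in X\cap[0,T)$ then
both $y-\al$ and $y+\be$ lie in $[-T,M)$, so one of them is in $X'$. The rest
of $X'$ consists of the intervals $[-T,0)$ and $[T,M)$, each with at least $T$
elements. Hence $X'$ is $(\al,\be)$-linked. Now $G$ is the union of
$\{3(T+y):y\in X'\}$ and three arithmetic progressions of difference $3$, each
having at least $T$ terms. All four of these sets are $(3\al,3\be)$-linked,
and therefore so is $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Use the rack of Lemma~\ref{supply} and put $c_m=192\,m\,b_m+1$. Then
$n\ge32R+\ell$.

An \emph{assignment} $\sigma$ consists of a set of tokens, said to be
\emph{used}, and a choice of level in $[2,m]$ for each of them. Let $X_k$ be
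the filling containing just those tokens which are assigned to level $k$, and
define
\[
G_k=G\bigl(6(m-k)T,\,X_k\bigr)
\qquad\text{and}\qquad
U_k=G_k+6(k-2)T+18R+1
\]
for $2\le k\le m$. By (F2) and~\eqref{nest} we have
$[32R]\supseteq U_2\supseteq\dots\supseteq U_m$. So these are the level sets
of a word $u^\sigma\in[m]^n$ whose last $\ell$ letters are ones.

We claim that the Wilf class of $u^\sigma$ depends only on the set of used
tokens. It is enough to consider moving one token, with set of positions $I$,
from a level $k$ to a different level $k'$. Put $G=G_k\setminus I$ and
$H=G_{k'}$. Then $I$ is disjoint from $G\cup H$, and the move replaces the
pair $G\cup I,\ H$ in the list $(G_2,\dots,G_m)$ by $G,\ H\cup I$. Every set
in either list is a frame, so Lemma~\ref{frames} supplies the hypothesis of
the Exchange Lemma. Since $U_k$ is a translate of $G_k$, the claim follows
from Lemma~\ref{crit}.

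Let $\nu$ be obtained by deleting the last $\ell$ letters from the word whose
assignment uses no tokens. Then, for any assignment, $|U_k|$ is the number of
letters of $\nu$ which are at least $k$, plus the total size of the tokens at
level $k$.

Given $\la\in[m]^\ell$, let $s_k$ be the number of letters of $\la$ which are
at least $k$, and let
\[
s=s_2+\dots+s_m=\Si(\la)-\ell.
\]
By Lemma~\ref{supply}, there is an assignment $\sigma$ which uses exactly the
tokens in $\mathcal T_s$ and puts total size $s_k$ at level $k$ for each $k$.
Define $u(\la)=u^\sigma$. Its level sets have the same sizes as those of
$\la\nu$, so it is a rearrangement of $\la\nu$. If $\Si(\la)=\Si(\mu)$, then
$u(\la)$ and $u(\mu)$ use the same tokens and are Wilf equivalent by the
claim. The converse holds because Wilf equivalent words have equal norms.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{count}]
Once the length and norm are known, the multiplicities of $3,\dots,m$
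determine those of $1$ and $2$. Thus $r_m(n)\le(n+1)^{m-2}$, which also
settles the case $m=2$. For $m\ge3$ and $n\ge c_m$, let
$\ell=\lfloor n/c_m\rfloor$. There are $\binom{\ell+m-1}{m-1}$ multisets of
$\ell$ elements of $[m]$, and their sums take $(m-1)\ell+1$ values. Applying
Theorem~\ref{main} to the most common sum gives
\[
r_m(n)\ge\frac{1}{(m-1)\ell+1}\binom{\ell+m-1}{m-1},
\]
and the right side has order $n^{m-2}$.
\end{proof}

\section{Comments and open questions}\label{co}

In the first two subsections, $u$ and $v$ denote the words in~\eqref{uv}.

\subsection{Finer equivalences}

Langley, Liese, and Remmel~\cite{LLR} conjectured that every Wilf equivalence
is witnessed by a bijection of $\bbP^*$ which rearranges the letters of each
word. Such a bijection would have to send $u$ to $v$, since $v$ is the only
word of its weight lying above $v$. So this conjecture is false.

The conjecture of Pantone and Vatter mentioned in the introduction is false as
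well. If the number of embedding indices had the same distribution for $u$ as
for $v$, then their theorem~\cite[Theorem 1.1]{PV} would make $u$ and $v$
rearrangements.

Question (2) of~\cite[Section 8.4]{KLRS} asks whether Wilf equivalence agrees
with the relation $\sim_m$ obtained by summing only over words in $[m]^*$. It
does not, for any $m\ge3$. The number of words in $[m]^{31}$ lying above $u$
is $\prod_i(m+1-u_i)$. Its ratio to the corresponding number for $v$ is
$m(m-2)/(m-1)^2\ne1$. So $u\sim v$ but $u\not\sim_m v$.

\subsection{Repeating letters}

For a word $w$ of length $n$, let $w^{(k)}=w_1^k\ldots w_n^k$. Question (7)
of~\cite[Section 8.4]{KLRS} asks whether this operation preserves Wilf
equivalence. Again the answer is no.

\begin{prop}
For every $k\ge2$ we have $u^{(k)}\not\sim v^{(k)}$.
\end{prop}

\begin{proof}
For $K\subseteq\bbZ$ let $\hat K=\bigcup_{g\in K}[kg,kg+k)$, and take $G,I,J$
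as in~\eqref{GIJ}. Up to translation, the level sets of $u^{(k)}$ are
$\hat G\cup\hat I$ and $\hat G\cup\hat J$, while those of $v^{(k)}$ are
$\hat G$ and $\hat G\cup\hat I\cup\hat J$. Put $L=4k+1$ and $S_0=\{0,L\}$.
Since $d_w(S)$ is unchanged by translating $S$, any word $w$ satisfies
\begin{equation}\label{diff}
P_{L+1}(w)-2P_L(w)+P_{L-1}(w)
=\sum_{S_0\subseteq S\subseteq[0,L]}(-1)^{|S|}x^{d_w(S)}.
\end{equation}
Let $\delta=d_{v^{(k)}}(S_0)$. We compare the coefficients of $x^\delta$
in~\eqref{diff} for our two words.

The size of $K+S_0$ is $2|K|$ minus the number of pairs in $K$ at distance
$L$. So $d_{u^{(k)}}(S_0)-\delta$ counts the pairs at distance $L$ with one
element in $\hat I$ and the other in $\hat J$. One such pair is
$\{15k,\,19k+1\}$. Hence every exponent in~\eqref{diff} exceeds $\delta$ when
$w=u^{(k)}$, and the coefficient is $0$.

On the other hand, $\hat G$ contains $[22k,24k)$ but none of $20k-1$, $22k-1$,
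$24k$, $26k$. So neither $24k$ nor $26k$ is in $\hat G+S_0$, while one of them
is in $\hat G+s$ whenever $0<s<L$. Thus, when $w=v^{(k)}$, only $S=S_0$ has
exponent $\delta$, and the coefficient is $1$. Now apply Lemma~\ref{crit}.
\end{proof}

\subsection{What remains of the conjecture}

Theorem~\ref{small} determines all the additive invariants of Wilf
equivalence. If $f:\bbP\to\mathbb R$ is such that $\sum_i f(w_i)$ is constant
on Wilf classes, then taking $a=b-1$ and $c=m=b+1$ gives
$f(b-1)+f(b+1)=2f(b)$ for all $b\ge2$. So the invariant is a linear
combination of length and norm.

There are invariants which are not additive, and for this reason the word
$\nu$ in Theorem~\ref{main} cannot be omitted. To see one, fix $p$ and a level
set $U_k$ of a word $w$. The sum of $(-1)^{|S|}$ over those $S\subseteq[N]$
with $p\in U_k+S$ is $-1$ if $p-[N]\subseteq U_k$, and is $0$ otherwise.
Taking $N=|w|$, we find that the derivative of $P_N(w)$ at $x=1$ is
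$1-\min w$. So Wilf equivalent words have the same smallest letter.

We have not been able to answer the following questions.

\medskip
(1) \textbf{Do Wilf equivalent words have the same largest letter?} This holds
for all the equivalences constructed here.

\medskip
(2) \textbf{Is the Rearrangement Conjecture true for words whose largest
letter occurs only once?} A set with one element is never $(\al,\be)$-linked,
so the Exchange Lemma gives nothing for such words. In particular it says
nothing about permutations. For these, the finer relation which preserves the
set of embedding indices has been studied by Hadjiloucas, Michos, and
Savvidou~\cite{HMS}.

\medskip
(3) \textbf{How short can a counterexample be?} The alphabet in~\eqref{uv} is
as small as possible, since $r_2(n)=1$. We do not know whether the length $31$
is.

\section{Table}\label{ta}

This table is used in the proof of Theorem~\ref{small}. Each row treats one
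$j\in J$, and the entry in the column headed $g$ is either $g-\al$ or $g+\be$.

\begin{center}
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|cc|c|ccccccc|c|cccc|}
\hline
&&&\multicolumn{7}{c|}{$g\in G\setminus[1,12]$}&$g\in I$&
\multicolumn{4}{c|}{$g\in J$}\\
$j$&$q$&$(\al,\be)$&14&17&20&22&23&25&28&19&13&15&26&31\\
\hline\hline
13&16&$(3,3)$ &11&14&17&25&20&22&25&22&10&12&23&28\\
15&18&$(3,1)$ &11&14&17&23&20&22&25&20&10&12&23&28\\
26&24&$(5,2)$ & 9&12&22&17&25&20&23&14& 8&10&28&26\\
31&30&$(11,1)$& 3& 6& 9&11&12&14&17& 8& 2& 4&15&20\\
\hline
\end{tabular}

\medskip
Table 1: Separating $19$ from the elements of $J$.
\end{center}

\end{document}
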